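\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ptnR}{\mathrm{R}}
\newcommand{\area}{\mathsf{area}}
\newcommand{\dinv}{\mathsf{dinv}}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\ml}{\mathsf{ml}}
\newcommand{\low}{\mathsf{low}}
\newcommand{\arm}{\mathsf{arm}}
\newcommand{\leg}{\mathsf{leg}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ee}{\mathsf{e}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\CT}{CT}

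\begin{document}

\title{A Two-Variable Refinement of the Non-Standard $q$-Binomial Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Armstrong, Loehr, and Warrington conjectured that the statistic
$|\mu|+\ml(\mu)+h^\pm(\mu)$ on partitions in an $a\times b$ rectangle is
equidistributed with $|\mu|$. For coprime $a,b$ they reduced this to a formula
for rational $q$-Catalan numbers. We prove a two-variable identity, valid for
all $a,b$, that gives their conjecture when one variable is set to $1$. A
labeled version refines their formula for the Frobenius characteristic of
rational parking functions. Both results come from a formula for the
area--dinv generating function in which paths may cross a fixed line: $q$
records the area above the line, $t$ the area below it, and $qt$ the dinv. The
proof does not use the shuffle theorem.
\end{abstract}

\maketitle

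\section{Introduction}

\subsection{Overview of the Problem}

The $q$-binomial coefficient counts partitions in a rectangle by size.
Armstrong, Loehr, and Warrington~\cite[Conj.~8]{ALW} proposed a second,
``non-standard'' interpretation: for all positive integers $a,b$ and either
sign,
\begin{equation}\label{eq:alw}
 \qbin{a+b}{a}=\sum_{\mu\in\ptnR(a,b)}q^{|\mu|+\ml(\mu)+h^\pm(\mu)}
\end{equation}
(see \S\ref{subsec:notation} for the notation). Their main theorem on this
problem~\cite[Thm.~10]{ALW} says that, when $\gcd(a,b)=1$,
formula~\eqref{eq:alw} is equivalent to
\begin{equation}\label{eq:cat}
 \frac1{[a+b]_q}\qbin{a+b}{a}=\sum_{\mu:\ \ml(\mu)=0}q^{|\mu|+h^+(\mu)}.
\end{equation}
Under the same hypothesis, they computed the Frobenius characteristic of the
$(a,b)$-parking functions~\cite[Thm.~3]{ALW}.

Formula~\eqref{eq:cat} now follows from Mellit's rational shuffle
theorem~\cite{mellit}. Iraci, Pagaria, Paolini, and Vanden
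Wyngaerd~\cite{IPPV} conjectured an extension of that theorem to paths that
cross the diagonal and end with an east step. Qiu and Zhang~\cite{QZ} recently
proved it for all rectangles, generalizing work of Sergel~\cite{sergel}. We have
not found~\eqref{eq:alw} recorded for general $a,b$, although one should be able
to deduce it from~\cite{QZ} and the $t=1/q$ evaluations in~\cite{BGLX}.

Those theorems identify a sum over paths with an algebraic expression, which
happens to factor at $t=1/q$. We show that the agreement between the standard and
non-standard interpretations is itself the specialization of an identity between
two sums over paths, with one more variable. This is Theorem~\ref{thm:main}. It
holds for all $a,b$ and both signs, and it contains~\eqref{eq:alw} as the case
$u=1$. Theorem~\ref{thm:labeled} is the corresponding result for labeled paths.

The shape of the identity was suggested by geometry. For coprime $a,b$, it is a
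form of the comparison between the Hilbert schemes and the compactified Jacobian
of the curve $y^a=x^b$ conjectured in~\cite[Conj.~36]{ORS} and generalized by
Kivinen and Trinh~\cite{KT}. See~\cite{kivinen} for recent geometric work on
that comparison. We claim no priority in the coprime case. Our concern is the
rectangle with arbitrary $\gcd(a,b)$, where the two-variable identities appear
to be new. No geometry is used below.

\subsection{Outline of the Paper}

\S\ref{sec:results} states the results. \S\ref{sec:hecke} collects facts about
Hecke algebras, and \S\ref{sec:walks} uses them to write our sums as traces.
The two sides of our identity become traces for Hecke algebras with
\emph{different} parameters, $t$ and $qt$. \S\ref{sec:cauchy} turns both traces
into constant terms. \S\ref{sec:compare} shows that the two constant terms are
equal and completes the proofs. The use of Hall--Littlewood polynomials and
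their Cauchy identity follows Blasiak, Haiman, Morse, Pun, and
Seelinger~\cite{BHMPS}. The uniqueness argument comes from the theory of shuffle
algebras~\cite{FHHSY,negut}; a related passage from Hecke algebras to shuffle
algebras appears in~\cite{GN}.

\subsection{Notation for Partitions}\label{subsec:notation}

Fix $a,b\geq1$. Put $d=\gcd(a,b)$, $a'=a/d$, $b'=b/d$, and $m=a+b$. Write
$[k]_q=(1-q^k)/(1-q)$. Let $\ptnR(a,b)$ be the set of partitions with at most
$a$ parts, each at most $b$, drawn in the northwest corner of the rectangle
$[0,b]\times[0,a]$. The \textbf{frontier} of $\mu$ is its boundary path
$w_1\cdots w_m\in\{N,E\}^m$ from $(0,0)$ to $(b,a)$. The point $(x,y)$ has
\textbf{level} $by-ax$. The levels along the frontier are $l_0,\ldots,l_m$, and
$\ml(\mu)$ is their minimum. Finally, $h^+(\mu)$ counts the cells of $\mu$ with
$-a<a\cdot\arm-b\cdot\leg\leq b$, and $h^-(\mu)$ counts those with
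$-a\leq a\cdot\arm-b\cdot\leg<b$.

\section{The Refined Formulas}\label{sec:results}

\subsection{Partitions in a Rectangle}

For $k\geq0$, let $\low_k(\mu)$ be the number of cells of $\mu$ whose northwest
corner has level less than $-dk$.

\begin{theorem}\label{thm:main}
For all $a,b\geq1$ and $h\in\{h^+,h^-\}$,
\[
 \sum_{\mu\in\ptnR(a,b)}q^{|\mu|+\ml(\mu)+h(\mu)}u^{h(\mu)}
 =(1-q^{-d})\sum_{k\geq0}\ \sum_{\mu\in\ptnR(a,b)}
   q^{|\mu|-dk}u^{h(\mu)+\low_k(\mu)}.
\]
\end{theorem}

The right side is a series in $q^{-1}$. At $u=1$ it collapses to
$\sum_\mu q^{|\mu|}$, so we obtain the following.

\begin{cor}
Formula~\eqref{eq:alw} holds for all $a,b\geq1$ and both signs.
\end{cor}

\begin{example}
Take $a=2$ and $b=4$, so that $d=2$.
\[
\begin{array}{c*{15}{r}}
\mu&00&10&20&30&40&11&21&31&41&22&32&42&33&43&44\\\toprule
|\mu|&0&1&2&3&4&2&3&4&5&4&5&6&6&7&8\\
-\ml&0&0&0&2&4&2&2&2&4&4&4&4&6&6&8\\
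h^+&0&1&2&3&3&1&2&4&5&2&4&6&4&6&5\\
|\mu|+\ml+h^+&0&2&4&4&3&1&3&6&6&2&5&8&4&7&5\\\bottomrule
\end{array}
\]
The only nonzero value of $\low_k$ is $\low_0(4,4)=1$. So the right side of
Theorem~\ref{thm:main} is $\sum_\mu q^{|\mu|}u^{h^+(\mu)}+(q^8-q^6)(u^6-u^5)$,
which agrees with the last two rows of the table.
\end{example}

\subsection{Labeled Paths}

Choose $\varepsilon$ with $0<|\varepsilon|<1/m$; the sign $\pm$ will always be
the sign of $\varepsilon$. The \textbf{perturbed levels}
$\tilde l_i=l_i+\varepsilon i$ are distinct. The \textbf{span} of $w_i$ is the
open interval between $\tilde l_{i-1}$ and $\tilde l_i$. Cells of $\mu$
correspond to pairs $i<j$ with $w_i=E$ and $w_j=N$, and then
$l_{i-1}-l_{j-1}=a(\arm+1)-b\cdot\leg$. Hence $h^\pm(\mu)$ is the number of such
pairs whose spans overlap (compare~\cite[Lemma~11]{ALW}).

A \textbf{labeled path} $P$ is a frontier ending in $E$, with positive integer
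labels on the north steps that weakly increase up each column. We write $\mu$
for its partition, and $X^P$ for the product of the variables $X_j$ over its
labels $j$. Let $\inv(P)$ count the pairs of north steps with overlapping spans
in which the lower step has the strictly larger label. Define
\[
 \dinv^\pm(P)=\#\{i<j: w_j=N\text{ and $\tilde l_i$ lies in the span of }w_j\}
 -\inv(P).
\]
Apart from the convention for labels, $\dinv^+$ is the statistic
of~\cite{IPPV,QZ}.

\begin{lemma}\label{lem:hdinv}
If all labels of $P$ are equal, then
$h^\pm(\mu)=\dinv^\pm(P)+\#\{j:w_j=N,\ \tilde l_j<0\}$.
\end{lemma}
\begin{proof}
Fix a north step $w_j$ with span $J$. An earlier east step overlaps $J$ iff it
starts in $J$ or crosses $\tilde l_j$. The first $j-1$ steps cross $\tilde l_j$
downward as often as upward, with one extra downward crossing if $\tilde l_j<0$.
The upward crossings are exactly the north steps that start in $J$. Now sum over
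$j$.
\end{proof}

Let $\low'_k$ be defined like $\low_k$, using northeast corners.

\begin{theorem}\label{thm:labeled}
For all $a,b\geq1$ and $\dinv\in\{\dinv^+,\dinv^-\}$,
\[
 \sum_Pq^{|\mu|+\ml(\mu)+\dinv(P)}u^{\dinv(P)}X^P
 =(1-q^{-d})\sum_{k\geq0}\sum_Pq^{|\mu|-dk}u^{\dinv(P)+\low'_k(\mu)}X^P.
\]
\end{theorem}

A north step on the line $x=j$ contributes $j$ to $|\mu|$, where $0\leq j<b$.
So at $u=1$ the right side is
$\sum_{\lambda\vdash a}s_\lambda(1,q,\ldots,q^{b-1})s_\lambda(X)$, by the Cauchy
identity. When $d=1$, Proposition~\ref{prop:root} below shows that the left side
is $[b]_q$ times its restriction to Dyck paths. Setting $q=1$ then
recovers~\cite[Thm.~3]{ALW}.

\subsection{The Two-Sided Formula}

A \textbf{walk} is a frontier, labeled or not, together with a \textbf{starting
height} $l\in\ZZ$. The point $(x,y)$ then has \textbf{height} $l+b'y-a'x$, and a
cell has the height of its southeast corner. Repeat the path periodically, and
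count cells modulo translation by $(b,a)$. Let $\area^+$ be the number of cells
below the path with height $\geq0$. Let $\area^-$ be the number of cells above
the path with height $<0$.

An east step ending at height $g$ contributes $\max(0,\lfloor g/b'\rfloor)$ to
$\area^+$ and $\max(0,-\lfloor g/b'\rfloor)$ to $\area^-$. These heights $g$ meet
each class modulo $b'$ exactly $d$ times. It follows that
\begin{equation}\label{eq:signed}
 \area^+-\area^-=\delta-|\mu|+dl,\qquad
 \area^-=0\iff dl\geq-\ml(\mu),
\end{equation}
where $\delta$ depends only on $a$ and $b$.

\begin{theorem}\label{thm:two}
Summing over labeled walks, we have
\[
 \frac1{1-t^b}\sum_{\area^-=0}q^{\area^+}t^{\dinv^\pm}X^P
 =\frac1{1-(qt)^b}\sum q^{\area^+}t^{\area^-}(qt)^{\dinv^\pm}X^P.
\]
The same identity holds for all unlabeled walks, with $h^\pm$ in place of
$\dinv^\pm$ and $a+b$ in place of $b$.
\end{theorem}

\section{Background on Hecke Algebras}\label{sec:hecke}

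\subsection{The Polynomial Representation}

Let $\LL=\QQ(v)[x_1^{\pm1},\ldots,x_n^{\pm1}]$ and $s=v^2$. Let $\sigma_i$
exchange $x_i$ and $x_{i+1}$, and define
\[
 vT_i=1+c_i(x)(\sigma_i-1),\qquad c_i(x)=\frac{x_{i+1}-sx_i}{x_{i+1}-x_i}.
\]
We use the following standard facts (see~\cite[\S4]{BHMPS} and~\cite{macd}, up
to normalization). The $T_i$ satisfy the braid relations,
$(T_i-v^{-1})(T_i+v)=0$, and $T_ix_{i+1}T_i=x_i$. Also, $T_i$ commutes with
polynomials symmetric in $x_i,x_{i+1}$. For $\lambda\in\ZZ^n$ put
$\iota(\lambda)=\#\{i<j:\lambda_i>\lambda_j\}$. The nonsymmetric
Hall--Littlewood polynomials $E_\lambda$ are determined by
$E_\lambda=v^{\iota(\lambda)}x^\lambda$ for weakly decreasing $\lambda$, and
\begin{equation}\label{eq:word}
 T_iE_\lambda=\begin{cases}
 E_{\sigma_i\lambda},&\lambda_i>\lambda_{i+1};\\
 v^{-1}E_\lambda,&\lambda_i=\lambda_{i+1};\\
 E_{\sigma_i\lambda}+(v^{-1}-v)E_\lambda,&\lambda_i<\lambda_{i+1}.
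 \end{cases}
\end{equation}
The $v^{-\iota(\lambda)}E_\lambda$ are unitriangular with respect to the
monomials, and they form a basis of the Laurent polynomials over $\ZZ[s]$.

Put $\pi=x_1T_1^{-1}\cdots T_{n-1}^{-1}$. Then $\pi T_i=T_{i+1}\pi$ for
$i\leq n-2$, and
\begin{equation}\label{eq:pi}
 \pi E_\lambda=E_{(\lambda_n+1,\lambda_1,\ldots,\lambda_{n-1})}.
\end{equation}
To check~\eqref{eq:pi}, we may assume $\lambda_1\geq\cdots\geq\lambda_{n-1}$.
Suppose $k$ of these entries exceed $\lambda_n$, while $e$ equal $\lambda_n$ and
$g$ equal $\lambda_n+1$. Let $\kappa$ be the decreasing rearrangement of
$\lambda$, and obtain $\kappa'$ by adding $1$ to $\kappa_{k+1}$. Then
$E_\lambda=v^eT_{n-1}\cdots T_{k+1}E_\kappa$ and
$\iota(\kappa')-\iota(\kappa)=e-g$. Therefore
$\pi E_\lambda=v^eT_1\cdots T_kx_{k+1}E_\kappa=v^gT_1\cdots T_kE_{\kappa'}$,
which is the right side of~\eqref{eq:pi}.

Induction on $j$, using
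$x_{j+1}=T_j^{-1}\cdots T_1^{-1}\pi T_{n-1}\cdots T_{j+1}$, also gives
\begin{equation}\label{eq:block}
 \pi^{-j}=(T_{n-j}\cdots T_1)(T_{n-j+1}\cdots T_2)\cdots(T_{n-1}\cdots T_j)\,
 (x_1\cdots x_j)^{-1}.
\end{equation}
In particular, $\pi^n=x_1\cdots x_n$.

\subsection{A Pieri Rule}

Suppose $\lambda\leq\nu$ componentwise. Call the interval
$[\lambda_i+i/n,\nu_i+i/n]$ the $i$-th \textbf{run}, and call its points in
$\ZZ+i/n$ its \textbf{vertices}. Let $\chi(\lambda,\nu)$ count the pairs
consisting of a run and a vertex of another run lying inside it. The next lemma
is a form of the known link with LLT polynomials~\cite[\S4]{BHMPS}.

\begin{lemma}\label{lem:pieri}
The complete symmetric polynomial $h_k(x_1,\ldots,x_n)$ satisfies
$h_kE_\lambda=\sum v^{\chi(\lambda,\nu)}E_\nu$, summed over $\nu\geq\lambda$
with $|\nu|=|\lambda|+k$.
\end{lemma}
\begin{proof}
Let $G$ be the operator defined by the right side, summed over all $k$. It
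commutes with $\pi$, which translates all runs by $1/n$.

The contribution to $\chi$ from pairs involving just one of the runs $i,i+1$
depends only on the multisets $\{\lambda_i,\lambda_{i+1}\}$ and
$\{\nu_i,\nu_{i+1}\}$. So to prove $GT_i=T_iG$ we may take $n=2$. Fix decreasing
$\lambda\leq\nu$, and consider the block of $G$ indexed by their rearrangements
$\lambda',\nu'$. If $\nu_2<\lambda_1$, this block is the identity. Otherwise
$\chi(\lambda',\nu')=2(\nu_2-\lambda_1)+\iota(\lambda')+\iota(\nu')$. The matrix
of $T_1$ is symmetric, and $(v^{\iota(\lambda')})_{\lambda'}$ is an eigenvector
with eigenvalue $v^{-1}$. So the block commutes with $T_1$ in both cases.

Thus $G$ commutes with every $x_i$, and it is multiplication by $g_n=G(1)$. In
$g_n=\sum_\nu v^{\chi(0,\nu)}E_\nu$, the terms with $\nu_1\geq1$ sum to
$v^{n-1}GE_{(1,0,\ldots,0)}=s^{n-1}x_1g_n$. For the other terms,
\eqref{eq:word} gives
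$E_{(0,\nu')}=v^{n-1}T_1\cdots T_{n-1}E_{\nu'}(x_1,\ldots,x_{n-1})$. Hence
\[ (1-s^{n-1}x_1)g_n=(vT_1)\cdots(vT_{n-1})\,g_{n-1}. \]
By induction, $g_{n-1}=(1-x_n)\prod_{i\leq n}(1-x_i)^{-1}$. Since $vT_i1=1$ and
$vT_ix_{i+1}=sx_i$, we conclude that $g_n=\prod_{i\leq n}(1-x_i)^{-1}$.
\end{proof}

\subsection{Rotation of Words}

Let $H$ be the Hecke algebra of $S_d$ over $\QQ(v)$, with generators $T_i$ as
above. A \textbf{word module} has as its basis the rearrangements $\ii$ of a word
of length $d$, with action~\eqref{eq:word}. Write
$\langle\mathbf j|A|\ii\rangle$ for the coefficient of $\mathbf j$ in $A\ii$, and
put $\rho\ii=(i_2,\ldots,i_d,i_1)$. The rotation $\rho$ does not come from $H$
in general. The next lemma replaces it by an element of $H$ inside traces.

\begin{lemma}\label{lem:rot}
There is a central element $\xi\in H$ with the following properties.
\begin{itemize}
\item[(a)] $\xi$ has trace zero on every module induced from a proper parabolic
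subalgebra.
\item[(b)] If $A$ is an $H$-endomorphism of a word module in which the letter $r$
occurs $k\geq1$ times, then
\[
 \sum_{\ii:\,i_1=r}\langle\rho\ii|A|\ii\rangle
 =\sum_{\ii:\,i_d=r}\langle\rho^{-1}\ii|A|\ii\rangle
 =v^{1-k}[k]_s\Tr(\xi A).
\]
\end{itemize}
\end{lemma}
\begin{proof}
We use three facts from~\cite{mathas}. The algebra $H$ and its parabolic
subalgebras are split semisimple. The coefficient $\langle g\rangle$ of the
identity in $g\in H$ is a trace, with
$\langle T_wT_{u^{-1}}\rangle=\delta_{w,u}$. The Jucys--Murphy elements
$L_j=\sum_{i<j}T_{(i\,j)}$ commute, and symmetric polynomials in them are
central. Since $L_1=0$, the element $\Gamma=L_2\cdots L_d$ is central.

\emph{Step 1.} Let $\rho=\sigma_{d-1}\cdots\sigma_1\in S_d$, which acts on words
as above. We show that
\[ \Gamma_j:=\sum_{w:\,w(j)=1}T_{(\rho w)^{-1}}T_w=\Gamma\qquad(1\leq j\leq d). \]
First, $\Gamma_d=\sum_{u\in S_{d-1}}T_{u^{-1}}T_1\cdots T_{d-1}T_u$. Write
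$u=u'\sigma_{d-2}\cdots\sigma_i$ with $u'\in S_{d-2}$ and $1\leq i<d$. By
induction on $d$, the sum over $u'$ produces $L_2\cdots L_{d-1}$, which commutes
with $T_1,\ldots,T_{d-2}$. The remaining sum is
$\sum_iT_i\cdots T_{d-1}\cdots T_i=L_d$. So $\Gamma_d=\Gamma$. Next, if
$w(j)=1$, then right multiplication by $\sigma_j$ lengthens $w$ and shortens
$\rho w$. Therefore $\Gamma_{j+1}=T_j^{-1}\Gamma_jT_j$, and all $\Gamma_j$ equal
$\Gamma$.

\emph{Step 2.} The function $g\mapsto\langle g\Gamma\rangle$ is a trace. Choose
$\xi$ central so that $\langle g\Gamma\rangle=\sum_\psi\psi(\xi)\psi(g)$, summed
over the irreducible characters $\psi$. If $\ee$ is an idempotent and $A$ is
right multiplication by $g\in\ee H\ee$ on $H\ee$, then
$\Tr(\xi A)=\langle g\Gamma\rangle$.

Now $\langle gT_{(\rho w)^{-1}}T_w\rangle$ is the coefficient of $T_{\rho w}$ in
$T_wg$. It vanishes when $g$ lies in a proper parabolic subalgebra, because
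$w^{-1}\rho w$ is a $d$-cycle. Every irreducible module of such a subalgebra is
generated by an idempotent $\ee$, and it induces to $H\ee$. Taking $g=\ee$
proves~(a).

\emph{Step 3.} Let $\ii_0$ be the decreasing word and $Y$ its stabilizer in
$S_d$. Put $p=\sum_{y\in Y}s^{-\ell(y)}$ and
$\ee=p^{-1}\sum_{y\in Y}v^{-\ell(y)}T_y$. The word module is $H\ee$, where
$w\ii_0$ corresponds to $T_w\ee$ for $w$ minimal in $wY$. So $A$ is right
multiplication by some $g\in\ee H\ee$, and
$\langle u\ii_0|A|w\ii_0\rangle=p\langle gT_{u^{-1}}T_w\rangle$ for minimal
$u,w$.

Let $j$ be the first position of $r$ in $\ii_0$. The permutations with $w(j)=1$
are the products $w_0y$, where $w_0$ is minimal, $w_0\ii_0$ begins with $r$, and
$y\in Y$ fixes $j$. Then $\rho w=u_0y'$ with $u_0$ minimal, $y'\in Y$, and
$\ell(y')=\ell(y)+k-1$. The sum of $s^{-\ell(y)}$ over these $y$ is
$p/[k]_{1/s}$. Hence
\[
 \Tr(\xi A)=\langle g\Gamma_j\rangle
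 =\frac{v^{1-k}}{[k]_{1/s}}\sum_{i_1=r}\langle\rho\ii|A|\ii\rangle,
\]
which is the first formula in (b). The anti-involution $T_w\mapsto T_{w^{-1}}$
fixes $\Gamma$, so also $\Gamma=\sum_{w(j)=d}T_{(\rho^{-1}w)^{-1}}T_w$. The same
computation, with $j$ the last position of $r$, gives the second formula.
\end{proof}

\section{Walks as Traces}\label{sec:walks}

\subsection{Labeled Walks}

From now on $n=b$. Write each index as $i=cd+j$, with \textbf{block}
$c\in\{0,\ldots,b'-1\}$ and \textbf{slot} $j\in\{1,\ldots,d\}$. Give the entry
$\lambda_i$ the \textbf{height} $b'\lambda_i+c$. For a multiset $U$ of integers,
let $\LL_U$ be spanned by the $E_\lambda$ whose heights form $U$.

Each block carries a copy of $H$. Write $g^{(c)}$ for $g\in H$ acting in block
$c$, and $\xi$ for $\xi^{(0)}$. Then $\LL_U$ is a tensor product of word modules,
one for each block. By~\eqref{eq:pi}, $\pi^{-a}$ lowers all heights by $a'$,
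preserves slots, and moves block $c$ to block $c-a'\pmod{b'}$.

For a symmetric Laurent polynomial $f$ of degree $a$, let $A$ be the diagonal
block of $\pi^{-a}f$ on $\LL_U$. Then
\begin{equation}\label{eq:twist}
 Ag^{(c)}=g^{(c-a')}A.
\end{equation}
Since $a'$ generates $\ZZ/b'$, repeated use of~\eqref{eq:twist} shows that
$g\mapsto\Tr(g^{(c)}A)$ is a trace on $H$ that does not depend on $c$. It also
shows that the partial trace of $A$ over all blocks but one commutes with $H$.
Define
\[ \tau_U(f)=v^{1-b}\Tr(\xi A). \]

The \textbf{profile} of a walk is the multiset of heights at which its east steps
end. For $\varepsilon>0$, the next result is close to the comparison of walks
with different starting points in~\cite{QZ}. We need its expression as a trace.

\begin{prop}\label{prop:root}
Suppose $U$ has $e_<$, $e_=$, and $e_>$ elements that are less than, equal to,
and greater than $l$. Summing over labeled walks with profile $U$, starting
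height $l$, and $\alpha_j$ labels equal to $j$, we have
\[ \sum s^{\dinv^\pm(P)}=s^{e_<}[e_=]_s\,\tau_U(h_{\alpha_1}h_{\alpha_2}\cdots). \]
\end{prop}
\begin{proof}
Both sides vanish if $e_==0$, so assume $e_=\geq1$.

\emph{Step 1.} A labeled walk consists of $b$ vertical runs, possibly empty, each
followed by an east step. Divide them into $d$ consecutive groups of $b'$ runs.
Within a group, the bottom heights of the runs meet each class modulo $b'$ once.
Put the $j$-th group in slot $j$ if $\varepsilon>0$, and in slot $d+1-j$ if
$\varepsilon<0$. The bottom heights now define $\lambda\in\ZZ^n$ and the top
heights define $\nu\geq\lambda$. The vertices of the runs of $(\lambda,\nu)$ have
the same relative order as the perturbed levels of the corresponding vertices of
the walk.

The runs join up into a walk exactly when $\pi^{-a}E_\nu=E_{\lambda'}$, where
$\lambda'$ is obtained from $\lambda$ by applying $\rho^{\pm1}$ to the block
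containing height $l$. The labels record a chain from $\lambda$ to $\nu$, as
obtained by applying Lemma~\ref{lem:pieri} to $h_{\alpha_1},h_{\alpha_2},\ldots$
in turn. Let $v^{\chi(P)}$ be the weight of this chain. Applying
Lemma~\ref{lem:rot}(b) to the partial trace of $A$ over the other blocks gives
\begin{equation}\label{eq:chisum}
 \sum_Pv^{\chi(P)}=v^{b-e_=}[e_=]_s\,\tau_U(h_{\alpha_1}h_{\alpha_2}\cdots).
\end{equation}

\emph{Step 2.} Consider a north step and a vertex of another run lying in its
span. This pair contributes to $\chi(P)$ unless the north step ending at the
vertex has a larger label, or the north step starting at the vertex has a smaller
label. These two exceptions exclude each other, and every pair counted by
$\inv(P)$ produces one exception of each kind. So
$\chi(P)=\chi_1+\chi_2-2\,\inv(P)$, where $\chi_1$ counts all the pairs in which
the vertex comes before the step, and $\chi_2$ those in which it comes after.
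Note that $\dinv^\pm=\chi_1-\inv$.

\emph{Step 3.} Let $p_1,\ldots,p_b$ be the perturbed levels of the bottoms of the
runs, and let $p_{b+1}=\tilde l_m$. The top of run $i$ lies at $p_{i+1}$ plus a
constant. Where two runs overlap, their vertices alternate. So runs $j<i$
contribute $\mathbf 1(p_{i+1}>p_{j+1})-\mathbf 1(p_i>p_j)$ to $\chi_1-\chi_2$.
Summing, we get
\[
 \chi_1-\chi_2=\#\{2\leq j\leq b:p_j<p_{b+1}\}-\#\{2\leq i\leq b:p_i>p_1\}
 =e_<-e_>
\]
for either sign of $\varepsilon$. Thus
$\chi(P)=2(\dinv^\pm(P)-e_<)+b-e_=$. Substitute this into~\eqref{eq:chisum}.
\end{proof}

\subsection{Cyclic Shifts and Transposition}

Write $\tau_U=\tau_U(h_a)$. For an unlabeled walk, let $e_l$ and $n_l$ count the
east and north steps ending at height $l$. Put $m_l=e_l+n_l$ and
$r_l=\sum_{j<l}m_j$. The walk returns to its starting height, so
$m_l=e_{l-a'}+n_{l+b'}$. Consequently the profile and the sequence $(m_l)$
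determine each other. Transposing $\mu$ gives a walk for $(b,a)$ with the same
$l$, the same $(m_l)$, and the same $\area^\pm$, and it exchanges $h^+$ and
$h^-$. Let $U'$ be the profile of the transposed walk.

\begin{prop}\label{prop:all}
Let $U$ be the profile of some walk. The sum of $s^{h^\pm}$ over all unlabeled
walks with profile $U$ and starting height $l$ is $s^{r_l}[m_l]_s\tau_U$.
Moreover, $\tau_{U'}=\tau_U$.
\end{prop}
\begin{proof}
Call the sum for $h^+$ $S_l$. We use the cyclic shift
lemma~\cite[Lemma~12]{ALW}, which holds for all $a,b$. It says that moving the
first step to the end changes $h^+$ by $r_{l-a'}-r_l$ if that step is $E$, and
by $r_{l+b'+1}-r_{l+1}$ if that step is $N$.

By Proposition~\ref{prop:root} and Lemma~\ref{lem:hdinv}, the walks ending in $E$
contribute $s^{r_l}[e_l]_s\tau_U$ to $S_l$. Shifting, the walks beginning with
$E$ contribute $s^{r_l}[e_{l-a'}]_s\tau_U$. We now use induction on $l$, the
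claim being trivial for very negative $l$. If it holds for $l-b'$, then
subtraction shows that the walks beginning with $N$ contribute
$s^{r_{l-b'+1}-n_l}[n_l]_s\tau_U$ to $S_{l-b'}$. Shifting, the walks ending in
$N$ contribute $s^{r_l+e_l}[n_l]_s\tau_U$ to $S_l$. So
$S_l=s^{r_l}[m_l]_s\tau_U$.

By transposition, the sum for $h^-$ is $s^{r_l}[m_l]_s\tau_{U'}$. Take
$l=\min U$. Every walk starting there ends in $E$ and has $h^-=\dinv^-$. So
Proposition~\ref{prop:root} shows that this sum is also $[m_l]_s\tau_U$. Hence
$\tau_{U'}=\tau_U$.
\end{proof}

\section{Two Cauchy Identities}\label{sec:cauchy}

We now treat two cases in parallel. In both, $W$ is a diagonal operator,
$WE_\lambda=W_\lambda E_\lambda$, and $\lambda^\pm$ denotes
$\sum_i\max(0,\pm\lambda_i)$.

\emph{Case 1.} Take $s=t$. Let $W_\lambda=q^{\lambda^+}$ if $\lambda^-=0$, and
$W_\lambda=0$ otherwise. Put
\[
 K(x,y)=\frac{\prod_{i<j}(1-qtx_i/y_j)}{\prod_{i\leq j}(1-qx_i/y_j)}
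 \prod_{i<j}\frac{1-y_i/y_j}{1-ty_i/y_j}.
\]

\emph{Case 2.} Take $s=qt$. Let $W_\lambda=q^{\lambda^+}t^{\lambda^-}$, and put
\[
 K(x,y)=(1-qt)^n\frac{\prod_{i<j}(1-qtx_i/x_j)(1-y_i/y_j)}
 {\prod_{i\leq j}(1-qx_i/y_j)(1-ty_i/x_j)}.
\]

We expand $K$ as a power series in $q,t$, and $\CT$ denotes the constant term.
Case 1 of the next lemma is the Cauchy identity of~\cite{MN}
and~\cite[Thm.~5.1.1]{BHMPS}. Case 2 is a two-sided analogue.

\begin{lemma}\label{lem:cauchy}
In both cases, $(Wg)(x)=\CT_y\,K(x,y)g(y)$ for all Laurent polynomials $g$.
\end{lemma}
\begin{proof}
It suffices to show that the right side commutes with each $T_i$ and is correct
on $y^\lambda$ for weakly decreasing $\lambda$. Commutation follows from the
identity
\begin{equation}\label{eq:commute}
 c_i(x)(\sigma_i^x-1)K=(\sigma_i^y-1)\bigl(c_i(y)K\bigr).
\end{equation}
To prove it, rename the indices $i,i+1$ as $1,2$, and discard factors that are
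symmetric both in $x_1,x_2$ and in $y_1,y_2$. Let
$\partial_x=(x_1-x_2)^{-1}(1-\sigma^x)$, and similarly for $y$.

In Case 1, $K$ becomes $N/c_i(y)$ with $N=(y_2-qtx_1)(y_1-qx_2)$.
Then~\eqref{eq:commute} reads
$(x_2-sx_1)\partial_xN=(y_2-sy_1)\partial_yN$, and both sides equal
$q(x_2-sx_1)(y_2-sy_1)$.

In Case 2, $K$ becomes $(x_2-sx_1)(y_2-y_1)N$ with $N=(y_1-qx_2)(x_1-ty_2)$.
Then~\eqref{eq:commute} reads
$\partial_x[(x_2-sx_1)N]=\partial_y[(y_2-sy_1)N]$, and both sides equal
\[ (1+s)(qx_1x_2+ty_1y_2)-s(x_1+x_2)(y_1+y_2). \]

Now take $g=y^\lambda$ with $\lambda$ weakly decreasing. Suppose
$\lambda_1\geq0$. Apart from the factor $1/(1-qx_1/y_1)$, the product $Kg$
involves only nonnegative powers of $y_1$. So $\CT_{y_1}$ deletes that factor and
sets $y_1=qx_1$. The result is $(qx_1)^{\lambda_1}$ times the same expression in
the other $n-1$ pairs of variables. Suppose instead that $\lambda_1<0$, so
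$\lambda_n<0$. In Case 1, only negative powers of $y_n$ occur and we get $0$. In
Case 2, $\CT_{y_n}$ deletes the factor $1/(1-ty_n/x_n)$ and sets $y_n=x_n/t$.
This leaves $t^{-\lambda_n}x_n^{\lambda_n}$ times the same expression in the
other variables. Induction on $n$ completes the proof.
\end{proof}

For $\lambda$ with heights $U$, the weight $W_U:=W_\lambda$ depends only on $U$.
In Case 2 it equals $q^{\area^+}t^{\area^-}$ for every walk with profile $U$. In
Case 1 it is $q^{\area^+}$ if $\area^-=0$, and zero otherwise. Define
\[
 \Phi(f)=\frac1{1-s}\sum_UW_U\tau_U(f)=\frac{v^{1-b}}{1-s}\Tr(\xi\pi^{-a}fW).
\]

Let $z_1,\ldots,z_n$ be variables. Each operator $\eta$ in the algebra generated
by the $T_i$ and $x_i^{\pm1}$ has a matrix indexed by the orderings $\x,\y$ of
$z_1,\ldots,z_n$, defined by $(\eta g)(\x)=\sum_\y\eta(\x,\y)g(\y)$. Its entries
have poles only where $z_i=z_j$. The nonzero entries for $T_i$ are
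\begin{equation}\label{eq:entries}
 T_i(\x,\sigma_i\x)=\frac{x_{i+1}-sx_i}{v(x_{i+1}-x_i)},\qquad
 T_i(\x,\x)=\frac{(s-1)x_i}{v(x_{i+1}-x_i)}.
\end{equation}
The values $K(\x,\y)$ form another such matrix. By~\eqref{eq:commute}, it
commutes with the matrices $T_i$. Let $\operatorname{tr}$ denote the trace of
these $n!\times n!$ matrices.

Modulo any power of the ideal $(q,t)$, the operator $W$ has finite rank. So if
$\eta$ is a product of operators $vT_i$ and $x_i^{\pm1}$, we may compute
$\Tr(\eta W)$ in the monomial basis. By Lemma~\ref{lem:cauchy}, the result is the
constant term of $(\eta_xK)(x,y)$ at $y=x$. Averaging over orderings and using
linearity, we obtain
\begin{equation}\label{eq:ct}
 \Phi(f)=\CT\Bigl(f(z)R(z)\prod_{i\neq j}
 \frac{1-z_i/z_j}{(1-qz_i/z_j)(1-tz_i/z_j)}\Bigr),
\end{equation}
where
\[
 R=\frac{v^{1-b}}{n!\,(1-s)}\operatorname{tr}(\xi\pi^{-a}K)
 \prod_{i\neq j}\frac{(1-qz_i/z_j)(1-tz_i/z_j)}{1-z_i/z_j}.
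\]
This $R$ is symmetric and homogeneous of degree $-a$, with coefficients in
$\QQ(q^{1/2},t^{1/2})$.

\section{Comparison of the Two Traces}\label{sec:compare}

We show that $R$ is the same in both cases. Two properties determine it up to a
scalar, and the scalar is then found by the Euclidean algorithm.

\subsection{Wheel Conditions}

\begin{lemma}\label{lem:wheel}
In both cases, $R$ is a Laurent polynomial. It vanishes when three of its
variables take values $(\alpha,\beta,\gamma)$ with $\gamma=qt\alpha$ and
$\beta\in\{q\alpha,t\alpha\}$.
\end{lemma}
\begin{proof}
Put $\eta=\xi\pi^{-a}$. Up to a scalar,
$K(\x,\y)\prod_{i\neq j}(1-qz_i/z_j)(1-tz_i/z_j)$ equals
\[
 N(\x,\y)=\begin{cases}
 \prod_{i<j}(1-y_i/y_j)(1-qtx_i/y_j)\prod_{i>j}(1-qx_i/y_j)(1-ty_i/y_j)
   &\text{in Case 1};\\[2pt]
 \prod_{i<j}(1-y_i/y_j)(1-qtx_i/x_j)\prod_{i>j}(1-qx_i/y_j)(1-ty_i/x_j)
   &\text{in Case 2}.
 \end{cases}
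\]
Since $\eta$ preserves Laurent polynomials, each diagonal entry of $\eta N$ is a
Laurent polynomial divisible by the Vandermonde product. Their sum is symmetric,
so it is divisible by the square of that product. Thus $R$ is a Laurent
polynomial.

Specialize three variables as stated, leaving the others generic. Suppose some
term $\eta(\y,\x)N(\x,\y)$ of the trace is nonzero. Write $x(\alpha)$ and
$y(\alpha)$ for the positions of $\alpha$ in $\x$ and $\y$.
By~\eqref{eq:entries}, the following holds for the generators $T_i$ and
$x_i^{\pm1}$, hence for $\eta$:
\begin{equation}\label{eq:order}
 \text{if $y(\alpha)<y(s\alpha)$, then $x(\alpha)<x(s\alpha)$.}
\end{equation}

In Case 1, $N\neq0$ forces $x(\alpha)\geq y(\gamma)$. If $\beta=q\alpha$, it also
forces $x(\alpha)\leq y(\beta)<y(\gamma)$, a contradiction. If $\beta=t\alpha$,
it forces $y(\alpha)<y(\beta)$ and $x(\beta)\leq y(\gamma)$.
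Then~\eqref{eq:order} gives $x(\alpha)<y(\gamma)$, again a contradiction.

In Case 2, $N\neq0$ forces $x(\alpha)>x(\gamma)$, and so $y(\alpha)>y(\gamma)$
by~\eqref{eq:order}. But it also forces $x(\alpha)\leq y(\beta)\leq x(\gamma)$
if $\beta=q\alpha$, and $y(\alpha)\leq x(\beta)\leq y(\gamma)$ if
$\beta=t\alpha$. Both are impossible.
\end{proof}

\subsection{A Degree Bound}

The strictness of the next inequality is the point at which a common factor of
$a$ and $b$ causes difficulty.

\begin{lemma}\label{lem:degree}
Multiply $k$ of the variables by $\zeta$, where $0<k<n$. In both cases, the
degree of $R$ in $\zeta$ is less than $k(n-k)-ka/n$.
\end{lemma}
\begin{proof}
We must show that $\zeta^{ka/n}\operatorname{tr}(\xi\pi^{-a}K)\to0$ as
$\zeta\to\infty$. Let $I(\x)$ be the set of positions of the scaled variables in
$\x$. Give the positions in block $c$ the weight $c/b'$, and let $\theta(\x)$ be
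the total weight of $I(\x)$. Call a matrix $M$ \emph{bounded} if
$\deg M(\x,\y)\leq\theta(\y)-\theta(\x)$ for all $\x,\y$. In that case put
$\overline M(\x,\y)=\lim\zeta^{\theta(\x)-\theta(\y)}M(\x,\y)$. This operation
respects products and traces. Let $V_I$ be spanned by the orderings with
$I(\x)=I$.

\emph{Step 1.} We have $\deg K(\x,\y)=-|I(\x)\setminus I(\y)|$. This is
immediate in Case 1. In Case 2, let $(u_i)$ be the difference of the indicator
vectors of $I(\x)$ and $I(\y)$. The degree is
$-\sum_{i<j}u_iu_j-\sum_iu_i^2=-\frac12\sum_iu_i^2$, because $\sum_iu_i=0$. Any
two weights differ by less than $1$. So $K$ is bounded, and $\overline K$
preserves each $V_I$.

\emph{Step 2.} All entries in~\eqref{eq:entries} have degree $0$, except that
$T_i(\x,\x)$ has degree $-1$ when $i\notin I(\x)$ and $i+1\in I(\x)$. So the
generators $T_i$ inside a block are bounded. For such a generator,
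$\overline T_i$ preserves $V_I$ if $\sigma_iI=I$. It maps $V_I$ isomorphically
onto $V_{\sigma_iI}$ if $i\notin I$ and $i+1\in I$.

\emph{Step 3.} Read~\eqref{eq:block}, with $j=d$, from left to right as a wiring
diagram. The wires of the last block cross all other wires and move to the front.
Let each wire keep the weight of its starting position, and follow the total
weight of the wires carrying scaled variables.

An off-diagonal entry of $T_i$ leaves each variable on its wire. A diagonal entry
exchanges the wires of two variables; if both or neither are scaled, then the
degree and the change of weight are $0$. If only the one in position $i$ is
scaled, the degree is $0$ and the weight rises. If only the other is scaled, the
degree is $-1$ and the weight falls by less than $1$. So each degree is at most
the change of weight, and strictly less in the last two situations.

The final weight is $\theta(\y)-k/b'+|I(\y)\cap[1,d]|$, and the last factor
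of~\eqref{eq:block} has degree $-|I(\y)\cap[1,d]|$. Therefore
$\zeta^{k/b'}\pi^{-d}$ is bounded. Its limit maps $V_I$ into $V_{I-d}$, with
positions read modulo $n$.

\emph{Step 4.} Let $B$ be the limit of the bounded matrix
$\zeta^{ka/n}\pi^{-a}K$. We must show $\operatorname{tr}(\overline\xi B)=0$. The
matrix $B$ satisfies~\eqref{eq:twist} and maps $V_I$ into $V_{I-a}$, while
$\overline\xi$ preserves the number of elements of $I$ in each block. So only
sets $I$ with the same number $j$ of elements in every block contribute. Here
$0<j<d$.

Let $I_0$ consist of the last $j$ positions of every block. Let $H'\subset H$ be
the parabolic subalgebra of $S_{d-j}\times S_j$. By Step 2, the contributing
space is the direct sum of the spaces $\prod_c\overline T{}_{w_c}^{(c)}V_{I_0}$,
where the $w_c$ run over minimal coset representatives. The matrix $B$ preserves
$V_{I_0}$ and permutes the $w_c$ in a single cycle, and $\overline\xi$ alters only
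$w_0$. Hence only summands with all $w_c$ equal contribute to the trace.

Write $\xi T_w=\sum_uT_u\xi_{u,w}$ with $\xi_{u,w}\in H'$, and put
$\xi'=\sum_w\xi_{w,w}$. Our trace is then the trace of $\xi'B$ on $V_{I_0}$. By
Lemma~\ref{lem:rot}(a), $\xi'$ has trace zero on every $H'$-module, so it is a
sum of commutators. By~\eqref{eq:twist}, the trace of $gB$ on $V_{I_0}$ vanishes
whenever $g\in H'$ is a commutator. This completes the proof.
\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{prop:equal}
The functional $\Phi$ is the same in Cases 1 and 2.
\end{prop}
\begin{proof}
\emph{Step 1.} Consider the symmetric Laurent polynomials $F$ of degree $-a$ that
satisfy the conclusions of Lemmas~\ref{lem:wheel} and~\ref{lem:degree}. We claim
that they form a space of dimension at most $1$. Put
$F_k=F(y,qy,\ldots,q^{k-1}y,z_{k+1},\ldots,z_n)$. Since $F_n$ is a multiple of
$y^{-a}$ and $F_1=F$, it suffices to show that $F_{k+1}=0$ implies $F_k=0$.

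For each $j>k$, the wheel conditions make $F_k$ vanish at $z_j=tq^iy$ for
$1\leq i\leq k-1$, and at $z_j=t^{-1}q^iy$ for $0\leq i\leq k-2$. If
$F_{k+1}=0$, it also vanishes at $z_j=q^ky$ and at $z_j=q^{-1}y$. So $F_k$ has
$2k(n-k)$ distinct linear factors involving $y$. Now apply the degree bound to
the first $k$ variables and to the last $n-k$ variables. By homogeneity, every
exponent of $y$ in $F_k$ lies strictly between $-ka/n-k(n-k)$ and
$-ka/n+k(n-k)$. Hence $F_k=0$.

\emph{Step 2.} Write $\Phi_1,\Phi_2$ for the two cases.
Proposition~\ref{prop:all} shows that $\Phi_2(h_a)\neq0$. By Step 1
and~\eqref{eq:ct}, $\Phi_1=C(a,b)\Phi_2$ for some scalar $C(a,b)$.

If $a>b$, then $C(a,b)=C(a-b,b)$, because $\pi^b=x_1\cdots x_b$ can be absorbed
into $f$. By Proposition~\ref{prop:all}, each $\Phi_i(h_a)$ is unchanged when $a$
and $b$ are exchanged, so $C(a,b)=C(b,a)$. It remains to treat $a=b=d$. Take
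$f=x_1\cdots x_d$, so that $\pi^{-a}f=1$. Lemma~\ref{lem:rot}(b) shows that
$\tau_U(f)=1/[d]_s$ if all elements of $U$ are equal, and $\tau_U(f)=0$
otherwise. Thus
\[
 \Phi_1(f)=\frac1{(1-t^d)(1-q^d)}
 =\frac1{1-(qt)^d}\Bigl(\frac1{1-q^d}+\frac{t^d}{1-t^d}\Bigr)=\Phi_2(f).
\]
So $C(a,b)=1$ for all $a,b$.
\end{proof}

\subsection{Proofs of the Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Summing Propositions~\ref{prop:root} and~\ref{prop:all} over $l$ gives
$[b]_s\tau_U(h_{\alpha_1}h_{\alpha_2}\cdots)$ and $[a+b]_s\tau_U$, respectively.
So the two sides of each identity are values of $\Phi_1$ and $\Phi_2$ at the same
polynomial. Apply Proposition~\ref{prop:equal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Work in Case 2, and put $m'=a'+b'$. Lowering a walk by $m'$ amounts to
translating the path by $(1,-1)$. This moves $m$ cells from below the path to
above it, namely those whose northwest corner is a vertex of the path. Exactly
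$r=r_{m'}$ of them have negative height. Therefore $W_{U-m'}=q^{r-m}t^rW_U$, that
is, $s^rW_U=q^mW_{U-m'}$. Proposition~\ref{prop:all} shows that $\tau_U$ is
unchanged by translating $U$, and it gives
\begin{align*}
 \sum_{l\geq m'}q^{\area^+}t^{\area^-}(qt)^{h}
 &=\sum_U\frac{s^r-s^m}{1-s}W_U\tau_U=q^m(1-t^m)\Phi_2(h_a)\\
 &=q^m(1-t^m)\Phi_1(h_a)=q^m\sum_{\area^-=0}q^{\area^+}t^h.
\end{align*}
For a walk with $l=m'+k$, we have $\area^-=\low_k(\mu)$, since cells above the
rectangle have northwest corners of positive level. By~\eqref{eq:signed}, after
canceling $q^{m+\delta}$, the identity becomes
\[
 \sum_{k\geq0}\sum_\mu q^{dk-|\mu|}(qt)^{h(\mu)+\low_k(\mu)}
 =\frac1{1-q^d}\sum_\mu q^{-|\mu|-\ml(\mu)}t^{h(\mu)}.
\]
Both sides are rational functions. Put $t=u/q$ and then replace $q$ by $1/q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:labeled}]
Repeat the preceding proof with the translation $(0,-1)$, which lowers a walk by
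$b'$. Now $s^rW_U=q^bW_{U-b'}$, where $r$ counts the elements of $U$ less than
$b'$. Propositions~\ref{prop:root} and~\ref{prop:equal} give
\[
 \sum_{l\geq b'}q^{\area^+}t^{\area^-}(qt)^{\dinv}X^P
 =q^b\sum_{\area^-=0}q^{\area^+}t^{\dinv}X^P.
\]
For $l=b'+k$ we have $\area^-=\low'_k(\mu)$. Apply~\eqref{eq:signed} and make the
same substitutions.
\end{proof}

\subsection{Remarks on Theorem~\ref{thm:main}}

Our proof is not bijective. Moreover, the right side of Theorem~\ref{thm:main} is
free of cancellation only after division by $1-q^{-d}$. By~\eqref{eq:alw}, there
must be a statistic on $\ptnR(a,b)$ whose joint distribution with $|\mu|$ is the
left side of that theorem, but we have not found a formula for one.

\begin{question}
Is there a natural bijection of $\ptnR(a,b)$ that carries $|\mu|+\ml+h^+$ to
$|\mu|$? If so, to which statistic does it carry $h^+$?
\end{question}

\end{document}
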